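\documentclass[prd,nofootinbib,english]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Parity violation in the symmetric teleparallel gravity: a general ghost problem and a ghost-free model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coupling $\phi Q\widetilde Q$ in the symmetric teleparallel gravity gives velocity birefringence to gravitational waves, but also a ghost to the cosmological vector perturbations. Later models removed this ghost on isotropic backgrounds by tuning several couplings. In this paper we show that no such tuning is sufficient. We add to general relativity an arbitrary parity-odd function of the non-metricity tensor, a scalar field and its first two derivatives. Whenever this function produces birefringence on the standard cosmological background, the model has exact solutions arbitrarily close to that background which carry a vector ghost. The calculation identifies the part of the connection that is responsible, and this leads us to a model without the problem. In it the scalar field is one of the affine coordinates, and the other three are harmonic on its level surfaces. The model has three degrees of freedom at the fully nonlinear level, all present in the linear cosmological perturbations. Its kinetic terms on any background are those of general relativity with a canonical scalar field, and it reproduces the birefringence of the $\phi Q\widetilde Q$ model exactly.
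\end{abstract}
\maketitle

\section{Introduction}

Parity is broken by the weak interactions, and observations of gravitational waves (GWs) now allow us to ask whether gravity breaks it too. The clearest signal would be a difference in the propagation of the two circular polarizations. Such a difference is easy to parametrize, but hard to obtain from a consistent theory. In the Chern-Simons modified gravity \cite{Jackiw,Alexander}, the best known example, one polarization turns into a ghost at high frequencies \cite{Dyda}.

Teleparallel geometries offer parity-odd terms with fewer derivatives. They lead to the dispersion relation
\be\label{disp}
\omega^2=k^2-4\lambda\cM k~,\qquad \lambda=\pm1~,
\ee
where $\lambda$ is the handedness and $\cM$ is a function of time. This velocity birefringence grows towards low frequencies and has been constrained by GW data \cite{Wu}. One realization is the Nieh-Yan modified teleparallel gravity \cite{NY}. Its linear perturbations have no ghost. However, a scalar mode is missing from them in the flat universe and reappears on other backgrounds, which points to strong coupling \cite{LiRao}.

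Another realization uses the symmetric teleparallel gravity (STG) \cite{Nester}, where the connection is flat and torsion free and gravity is described by the non-metricity tensor $Q_{\alpha\mu\nu}$. Conroy and Koivisto obtained Eq.~(\ref{disp}) from parity-odd terms quadratic in $Q_{\alpha\mu\nu}$ \cite{Conroy}; see also Ref.~\cite{Chen}. Li and Zhao \cite{LiZhao} then showed that the simplest term, $\phi Q\widetilde Q$, makes the vector perturbations of the flat Friedmann-Robertson-Walker (FRW) universe dynamical, and that one of them is a ghost. They expected that further parity violating terms could remove it. Li, Tong and Zhao \cite{LTZ} considered seven couplings and found one condition under which the ghost disappears while the birefringence remains. Tong \cite{Tong} extended the analysis to all three families of homogeneous and isotropic connections and found a second condition. Birefringent models satisfying both conditions exist, and this family of couplings is in use for inflationary phenomenology \cite{Pheno1,Pheno2}. There are also warning signs. Strong coupling was encountered in the calculation of scalar induced GWs \cite{Zhang}, and Ganz and Spinelli \cite{Ganz} counted eight nonlinear degrees of freedom for the term $Q\widetilde Q$ with a constant coefficient. To our knowledge, it has not been decided whether the tuned models are free of ghosts, and no birefringent STG model is known to be consistent beyond linear order.

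In this paper we address both questions. First we consider an arbitrary parity-odd Lagrangian $F(\phi,\nabla\phi,\nabla\nabla\phi,Q)$. We show that $\cM\neq0$ implies a vector ghost on exact solutions which have the FRW metric and an arbitrarily small anisotropy in the connection. For the seven couplings of Ref.~\cite{LTZ}, the absence of ghosts leaves at most one term, and that term has no effect on the linear cosmological perturbations. The strategy of finding hidden modes on slightly anisotropic backgrounds comes from massive gravity \cite{DGM}, and FRW metrics with less symmetric connections were used in the torsion case in Ref.~\cite{LiRao}. Second, by restricting the connection, we construct a model which yields Eq.~(\ref{disp}) and has nonlinearly the same degrees of freedom and kinetic terms as general relativity (GR) with a scalar field.

In section \ref{models} we define the class of models. In section \ref{cosmo} we study their cosmological solutions and derive the ghost. In section \ref{newmodel} we present the ghost-free model. We summarize in section \ref{summary}.

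\section{Parity violating models based on the symmetric teleparallel gravity}\label{models}

We set $8\pi G=1$ and use the signature $(+,-,-,-)$. A flat and torsion free connection is given locally by four affine coordinates $y^\alpha(x)$ with nonzero Jacobian,
\be
\Gamma^\lambda{}_{\mu\nu}=\frac{\partial x^\lambda}{\partial y^\alpha}\,\partial_\mu\partial_\nu y^\alpha~.
\ee
We denote Levi-Civita quantities by a ring. The distortion $S^\lambda{}_{\mu\nu}=\Gamma^\lambda{}_{\mu\nu}-\mathring\Gamma^\lambda{}_{\mu\nu}$ satisfies
\be\label{Sdef}
\mathring\nabla_\mu\mathring\nabla_\nu y^\alpha=S^\lambda{}_{\mu\nu}\partial_\lambda y^\alpha~,\qquad
Q_{\alpha\mu\nu}\equiv\nabla_\alpha g_{\mu\nu}=-S^\lambda{}_{\alpha\mu}g_{\lambda\nu}-S^\lambda{}_{\alpha\nu}g_{\lambda\mu}~,
\ee
and carries the same information as the non-metricity. The models we consider have the action
\be\label{action}
\cS=\int d^4x\sqrt{-g}\left[\frac{\mathbb Q}{2}+\frac X2-V(\phi)+F(\phi,\nabla\phi,\nabla\nabla\phi,Q)\right]~,\qquad X=g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi~.
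\ee
Here $\mathbb Q$ is the non-metricity scalar. It equals $-\mathring R$ up to a divergence, so the first three terms describe GR with a canonical scalar field and do not involve $y^\alpha$. The function $F$ is built covariantly from its arguments, the metric and the Levi-Civita tensor. We assume only that it is smooth near the backgrounds considered and that it changes sign when the orientation is reversed. As in the quadratic actions of Refs.~\cite{LiZhao,LTZ,Tong}, other matter is omitted.

We take $X>0$ and work in an orthonormal frame $(e_0,e_i)$, where $e_0$ is the unit normal to the surfaces of constant $\phi$. Frame indices $i,j,\dots$ are contracted with $\delta_{ij}$, with $\epsilon_{123}=1$ and $\epsilon^{1230}=1$. The arguments of $F$ can be decomposed under the rotation group. The tensor $\mathring\nabla\mathring\nabla\phi$ supplies scalars, the acceleration $a_i$ of $e_0$, and the extrinsic curvature $K_{ij}$. The distortion supplies the following representations $J^P$:
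\be
S^0{}_{00}:\,0^+~;\quad S^i{}_{00},\,S^0{}_{0i}:\,1^-~;\quad S^0{}_{ij}:\,0^+,2^+~;\quad S^i{}_{0j}:\,0^+,1^+,2^+~;\quad S^k{}_{ij}:\,1^-,1^-,2^-,3^-~.
\ee
Only two of these have $P\neq(-1)^J$, namely
\be\label{omegaA}
\omega_i=\epsilon_{ijk}S^k{}_{0j}~,\qquad \cA_{ij}=\epsilon_{kl(i}S^l{}_{j)k}=\epsilon_{kl(i}Q_{|kl|j)}~,
\ee
and $\cA_{ij}$ is traceless. There is no pseudoscalar. Hence $F$ and its first derivatives vanish at any isotropic value of the arguments. The quadratic term must pair $\omega_i$ or $\cA_{ij}$ with a representation of equal spin and opposite parity:
\be\label{F2}
F_2=\omega_i\left(\alpha_1S^i{}_{00}+\alpha_2S^0{}_{0i}+\alpha_3S^j{}_{ji}+\alpha_4S^i{}_{jj}+\alpha_5a_i\right)
+\cA_{ij}\left(\beta_1S^0{}_{ij}+\beta_2S^i{}_{0j}-\beta_3K_{ij}\right)~.
\ee
The coefficients depend on the background scalars. We will often need the combination
\be
\beta\equiv\beta_1+\beta_2+\beta_3~.
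\ee

The models of Refs.~\cite{LTZ,Tong} have $F=\sum_a c_a(\phi,X)M_a$, with seven terms $M_a$ quadratic in the non-metricity. Two linear identities \cite{Tong} allow us to eliminate $M_1=XQ\widetilde Q=2(M_3-M_5)$ and $M_7$, where $Q\widetilde Q=\epsilon^{\mu\nu\rho\sigma}Q_{\mu\nu\alpha}Q_{\rho\sigma}{}^\alpha$. With $\phi_\mu=\partial_\mu\phi$ and $Q_\rho=Q_{\rho\alpha}{}^\alpha$, the remaining five are
\begin{align}
M_2&=\epsilon^{\mu\nu\rho\sigma}Q_{\mu\nu\alpha}Q_{\rho\sigma\beta}\,\phi^\alpha\phi^\beta=-2X\omega_i\left(S^i{}_{00}+S^0{}_{0i}\right)~,\nonumber\\
M_3&=\epsilon^{\mu\nu\rho\sigma}Q_{\mu\nu\alpha}Q_\rho{}^{\alpha\beta}\phi_\sigma\phi_\beta=X\left[\cA_{ij}(S^0{}_{ij}-S^i{}_{0j})+\omega_i\left(-2S^0{}_{0i}+\tfrac12S^j{}_{ji}-\tfrac12S^i{}_{jj}\right)\right]~,\nonumber\\
M_4&=\epsilon^{\mu\nu\rho\sigma}Q_{\mu\nu\alpha}Q^{\alpha\beta}{}_\rho\,\phi_\sigma\phi_\beta=X\left[\cA_{ij}(S^0{}_{ij}-S^i{}_{0j})+\omega_i\left(S^i{}_{00}-S^0{}_{0i}-\tfrac12S^j{}_{ji}+\tfrac12S^i{}_{jj}\right)\right]~,\label{Ms}\\
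M_5&=\epsilon^{\mu\nu\rho\sigma}Q_{\mu\nu\alpha}Q^{\beta\alpha}{}_\rho\,\phi_\sigma\phi_\beta=X\left[-2\cA_{ij}S^i{}_{0j}+\omega_i\left(S^i{}_{00}-S^0{}_{0i}\right)\right]~,\nonumber\\
M_6&=\epsilon^{\mu\nu\rho\sigma}Q_{\mu\nu\alpha}Q_\rho\,\phi^\alpha\phi_\sigma=-2X\omega_i\left(S^0{}_{0i}+S^j{}_{ji}\right)~.\nonumber
\end{align}
The frame expressions follow from Eq.~(\ref{Sdef}), which gives $\epsilon_{ijk}Q_{ij0}=\omega_k$ and $\epsilon_{ijk}Q_{ijl}=\cA_{kl}+\frac12\epsilon_{klm}(S^m{}_{jj}-S^j{}_{jm})$. For these models $F=F_2$ exactly. The model of Ref.~\cite{LiZhao} is $F=-c\phi Q\widetilde Q$, for which $\alpha_1=2c\phi$ and $\beta=-4c\phi$.

\section{Cosmological Applications}\label{cosmo}

We now look for ghosts on the cosmological solutions of the action (\ref{action}). We use the criterion of Refs.~\cite{LiZhao,LTZ,Tong}: a ghost is a mode whose kinetic term is negative after all constraints have been solved. The quadratic Hamiltonian is then unbounded from below.

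\subsection{Background Solutions}

Let
\be\label{FRW}
ds^2=a^2(\eta)\left(d\eta^2-\delta_{ij}dx^idx^j\right)~,\qquad\phi=\phi(\eta)~,
\ee
be a solution of GR with the scalar field. A prime denotes $d/d\eta$, we write $\cH=a'/a$, and we take $\phi'>0$. We also write $z=x^3$ and use $A,B,C=1,2$ for the transverse directions.

Suppose that the connection is invariant under translations, rotations and reflections of the $(x^1,x^2)$ plane. Then the configuration solves the field equations for every $F$. To see this, consider the variational derivatives of $\int\sqrt{-g}F$ with respect to $g_{\mu\nu}$, $\phi$ and $\xi^\lambda$, where $\delta y^\alpha=\xi^\lambda\partial_\lambda y^\alpha$. They are a symmetric tensor, a scalar and a covector. At each point they are invariant under the rotations about that point and, since $F$ is parity odd, they change sign under the reflections. But a rotationally invariant scalar, covector or symmetric tensor has transverse components that are zero or proportional to $\delta_{AB}$, so it is also invariant under the reflections. All three therefore vanish, and only the equations of GR remain.

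We will mainly use the solutions
\be\label{ybg}
y^0=Y(\eta)+\tfrac12sz^2~,\qquad y^i=x^i~,
\ee
where $Y'>0$ and $s$ is a constant. The only nonzero components of the connection are
\be\label{Gbg}
\Gamma^0{}_{00}=q\equiv Y''/Y'~,\qquad \Gamma^0{}_{33}=\sigma\equiv s/Y'~.
\ee
This connection is homogeneous, so it is compatible with periodic boundary conditions. The choice $Y=\eta$, $s=0$ gives $\Gamma^\lambda{}_{\mu\nu}=0$. This is the background of Refs.~\cite{LiZhao,LTZ}, and we call it the standard background. The others approach it uniformly as $q,\sigma\to0$.

A nonzero $\sigma$ cannot be excluded by a choice of initial data. Let $\theta(\eta,z)$ be smooth, compactly supported and equal to one in some region. For small $s$ the functions $y^0=\eta+\frac12s\theta z^2$, $y^i=x^i$ also give an exact solution. It coincides with the standard background at all sufficiently early times, and has $\sigma=s$ where $\theta=1$.

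For the perturbations studied in this section, $\phi$ is unperturbed and $g_{\mu\nu}=a^2\hat g_{\mu\nu}$, where $\hat g$ has unit lapse. The frame components then obey
\be\label{conf}
aS^c{}_{ab}=\hat S^c{}_{ab}-\cH\left(\delta^c_a\delta^0_b+\delta^c_b\delta^0_a-\eta_{ab}\delta^c_0\right)~,\qquad aK_{ij}=\hat K_{ij}+\cH\delta_{ij}~,\qquad a_i=0~.
\ee
The terms with $\cH$ are isotropic and unperturbed. It is therefore enough to compute the hatted quantities, and the quadratic part of $\sqrt{-g}F$ carries an overall factor $a^2$.

\subsection{Quadratic Action for Tensor Perturbations}

On the standard background take $\hat g_{ij}=-(\delta_{ij}+h_{ij})$, with $h_{ij}$ transverse and traceless. Because $\Gamma^\lambda{}_{\mu\nu}=0$, the distortion is minus the Christoffel symbol. To first order,
\be
\hat\omega_i=0~,\qquad\hat\cA_{ij}=-(\curl h)_{ij}\equiv-\epsilon_{ikl}\partial_kh_{lj}~,\qquad \hat S^0{}_{ij}=\hat S^i{}_{0j}=-\hat K_{ij}=-\tfrac12h'_{ij}~.
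\ee
Eq.~(\ref{F2}) then contributes $\frac12a^2\beta\,h'_{ij}(\curl h)_{ij}$ to the Lagrangian. After an integration by parts,
\be\label{ST}
\cS^{(2)}_T=\int d^4x\,a^2\left[\frac18\left(h'_{ij}h'_{ij}-\partial_lh_{ij}\partial_lh_{ij}\right)+\frac{\cM}{2}h_{ij}(\curl h)_{ij}\right]~,\qquad
\cM=-\frac{(a^2\beta)'}{2a^2}~.
\ee
Modes with $\curl h=\lambda kh$ obey Eq.~(\ref{disp}). For $\beta=-4c\phi$ we recover $\cM=2c(2\cH\phi+\phi')$ of Ref.~\cite{LiZhao}. In every model of the class (\ref{action}), birefringence requires $\beta\neq0$ at some time.

\subsection{Quadratic Action for Vector Perturbations}\label{vector}

We turn to the backgrounds (\ref{ybg}) and to perturbations depending on $\eta$ and $z$. The rotations about the $z$ axis are still a symmetry, so the modes of helicity $\pm1$ decouple from all others. They consist of $\delta g_{0A}$, $\delta g_{3A}$ and $\xi^A$. We remove $\xi^A$ by a transformation of $x^A$, which fixes the gauge in this sector completely. The connection is then unperturbed, and we write
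\be\label{ansatz}
ds^2=a^2\Big[d\eta^2-dz^2-\sum_A\left(dx^A-P^Ad\eta-R^Adz\right)^2\Big]~.
\ee
The second order terms in this parametrization do not affect the quadratic action, since the background solves the field equations.

An orthonormal frame of $\hat g$ is $e_0=\partial_\eta+P^A\partial_A$, $e_3=\partial_z+R^A\partial_A$, $e_A=\partial_A$. The spatial metric is flat. With a subscript $z$ denoting $\partial_z$, the only component of the extrinsic curvature is
\be
\hat K_{3A}=\kappa^A\equiv\tfrac12\left(P^A_z-R^{A\prime}\right)~.
\ee
The Levi-Civita connection of $\hat g$ acts on the frame by
\be\label{LC}
\mathring\nabla_{e_3}e_0=\kappa^Ae_A~,\qquad\mathring\nabla_{e_A}e_0=\kappa^Ae_3~,\qquad\mathring\nabla_{e_3}e_A=\mathring\nabla_{e_A}e_3=\kappa^Ae_0~,
\ee
together with $\mathring\nabla_{e_0}e_0=\mathring\nabla_{e_3}e_3=\mathring\nabla_{e_A}e_B=0$. For the flat connection (\ref{Gbg}) we use $\partial_\eta=e_0-P^Ae_A$ and find
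\be
\nabla_{e_0}e_0=qe_0+U^Ae_A~,\qquad\nabla_{e_3}e_0=W^Ae_A~,\qquad\nabla_{e_3}e_3=\sigma e_0+Z^Ae_A~,
\ee
where
\be
U=P'-qP~,\qquad W=P_z~,\qquad Z=R_z-\sigma P~.
\ee
All flat derivatives involving $e_A$ vanish. Subtracting the two connections gives the complete list of nonzero components,
\be\label{Slist}
\hat S^0{}_{00}=q~,\quad\hat S^0{}_{33}=\sigma~,\quad\hat S^A{}_{00}=U^A~,\quad\hat S^A{}_{33}=Z^A~,\quad\hat S^A{}_{03}=W^A-\kappa^A~,\quad\hat S^3{}_{0A}=\hat S^0{}_{3A}=-\kappa^A~.
\ee
These expressions are exact. The arguments of $F$ are thus linear in the four transverse vectors $U,Z,W,\kappa$.

Symmetry now fixes the quadratic part of $F$. It is invariant under transverse rotations and odd under transverse reflections, so it is a sum of products $U\times Z\equiv\epsilon_{AB}U^AZ^B$ and the like. The rotation by $\pi$ about the $x^1$ axis is also a symmetry of the background. It maps $(U^1,U^2)$ to $(U^1,-U^2)$, and likewise for $Z$. It maps $(W^1,W^2)$ to $(-W^1,W^2)$, and likewise for $\kappa$. This excludes $U\times Z$ and $W\times\kappa$. The GR part of the action contributes $\frac12a^2\hat K_{ij}\hat K_{ij}=a^2\kappa\cdot\kappa$, so
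\be\label{SV}
\cS_V^{(2)}=\int d^4x\,a^2\left[\kappa\cdot\kappa+f_1\,W\times U+f_2\,W\times Z+f_3\,\kappa\times Z+f_4\,\kappa\times U\right]~,
\ee
where the $f_n$ are smooth functions of $\eta$, $q$ and $\sigma$.

At $\sigma=0$ the background is isotropic and Eq.~(\ref{F2}) applies. From Eq.~(\ref{Slist}) we have $\hat\omega_A=-\epsilon_{AB}W^B$ and $\hat\cA_{3A}=-\frac12\epsilon_{AB}Z^B$. The symmetric part of $\hat S^i{}_{0j}$ has the $3A$ component $\frac12W^A-\kappa^A$. Therefore
\be\label{fs}
f_1=\alpha_1~,\qquad f_2=\alpha_4-\tfrac12\beta_2~,\qquad f_3=\beta~,\qquad f_4=0\qquad(\sigma=0)~.
\ee
The third equality is the essential one. It ties a coefficient of the vector sector to the birefringence of GWs.

We combine the two components into complex fields, $P=P^1+iP^2$ and $R=R^1+iR^2$, so that $U\cdot Z=\RE(\bar UZ)$ and $U\times Z=\IM(\bar UZ)$. We consider modes proportional to $e^{-ikz}$. In this subsection and the next, $k$ takes both signs, and its sign is the handedness. Then $\kappa=-\frac12(ikP+R')$, and
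\begin{align}
\kappa\cdot\kappa&=\tfrac14|R'|^2+\tfrac14k^2|P|^2+\tfrac12k\IM(\bar PR')~,\nonumber\\
W\times U&=\tfrac12k\left(|P|^2\right)'-kq|P|^2~,\nonumber\\
W\times Z&=k^2\IM(\bar PR)-k\sigma|P|^2~,\label{blocks}\\
\kappa\times Z&=\tfrac12k^2\IM(\bar PR)+\tfrac12k\RE(\bar R'R)-\tfrac12k\sigma|P|^2-\tfrac12\sigma\IM(\bar PR')~.\nonumber
\end{align}
There are two cases.

If $f_4\neq0$, the terms of Eq.~(\ref{SV}) quadratic in the velocities are
\be
a^2\left[\tfrac14|R'|^2-\tfrac12f_4\IM(\bar R'P')\right]~.
\ee
This Hermitian form has determinant $-a^4f_4^2/16<0$. There is no constraint, and one of the two modes is a ghost for every $k$.

If $f_4=0$ on a time interval, we integrate the second line of Eq.~(\ref{blocks}) by parts. The Lagrangian of a mode becomes
\be\label{LPR}
\frac{L}{a^2}=\frac14|R'|^2+\frac\Delta4|P|^2+\frac12\IM(\bar PJ)+\frac{k f_3}{2}\RE(\bar R'R)~,
\ee
with
\be\label{mdef}
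J=(k-f_3\sigma)R'+(2f_2+f_3)k^2R~,\qquad\Delta=k^2-4km-2kf_3\sigma~,\qquad m=\frac{(a^2f_1)'}{2a^2}+f_1q+f_2\sigma~.
\ee
The field $P$ is auxiliary. Its equation gives $P=iJ/\Delta$, and substitution yields
\be\label{Lred}
\frac{L}{a^2}=\frac14|R'|^2-\frac{|J|^2}{4\Delta}+\frac{kf_3}{2}\RE(\bar R'R)~.
\ee
Up to a total derivative this has the form $L=\mathcal K|R'|^2-\mathcal W|R|^2$, and the kinetic coefficient is
\be\label{Kin}
\mathcal K=-\frac{a^2}{4}\,\frac{4km+f_3^2\sigma^2}{k^2-4km-2kf_3\sigma}~.
\ee
As a check, the $\phi Q\widetilde Q$ model on the standard background has $m=\cM/2$. Then $2k^2\mathcal K$ is the kinetic coefficient found in Ref.~\cite{LiZhao}, up to the labelling of the two handednesses.

The denominator in Eq.~(\ref{Kin}) is positive for $|k|>4|m|+2|f_3\sigma|$. Choosing the handedness with $km\geq0$, we get $\mathcal K<0$ for all such $k$, unless
\be\label{cond}
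m=0\qquad\text{and}\qquad f_3\sigma=0~.
\ee
If $m\neq0$, one handedness is a ghost at short wavelengths. If $m$ is tuned to zero, the term $f_3^2\sigma^2$ remains, and both are ghosts.

Now suppose that $\cM$ does not vanish identically. By Eq.~(\ref{ST}) there is a compact time interval on which $\beta\neq0$. Take $Y=\eta$, so that $q=0$ and $\sigma=s$. By Eq.~(\ref{fs}) and continuity, $f_3\neq0$ on this interval for all sufficiently small $s$. Either $f_4\neq0$ on a subinterval, or $f_4=0$ throughout and Eq.~(\ref{cond}) fails for $s\neq0$. This proves our first result.

\medskip
\emph{If a model of the class (\ref{action}) produces birefringence of GWs on the standard background, then for every sufficiently small $s\neq0$ the exact solution with the metric (\ref{FRW}) and $y^0=\eta+\frac12sz^2$, $y^i=x^i$ has a vector ghost. During some time interval, the ghost is present for all sufficiently short waves of at least one handedness travelling along the $z$ axis.}
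\medskip

Adding further parity-odd terms to $F$, of any order in the non-metricity, therefore cannot cure the ghost of Ref.~\cite{LiZhao} while keeping the birefringence.

\subsection{Further Discussions on the Quadratic Couplings}

For the couplings (\ref{Ms}) we can say more. Here $F=F_2$, so Eq.~(\ref{fs}) holds for all $q$ and $\sigma$, and
\be
f_1=X(c_4+c_5-2c_2)~,\qquad f_2=X(c_4+c_5)~,\qquad f_3=-2Xc_5~,\qquad f_4=0~.
\ee
The condition of Ref.~\cite{LTZ} is $f_1=0$. At any instant $q$ and $\sigma$ can be chosen freely. Eqs.~(\ref{mdef}) and (\ref{cond}) then require $f_1=f_2=f_3=0$, that is,
\be\label{c245}
c_2=c_4=c_5=0~.
\ee

To test $c_3$ we use the isotropic connection $\Gamma^0{}_{ij}=s\delta_{ij}$, given by $y^0=\eta+\frac12s\,x^ix^i$. It belongs to the family on which Ref.~\cite{Tong} found its second condition. We keep the metric (\ref{ansatz}) and set $q=0$, $\sigma=s$. To first order the list (\ref{Slist}) acquires the additional terms
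\be
\delta\hat S^0{}_{0A}=sP^A~,\qquad\delta\hat S^0{}_{3A}=sR^A~,\qquad\delta\hat S^C{}_{AB}=-s\delta_{AB}P^C~.
\ee
Hence $\hat S^j{}_{jA}=-sP^A$, $\hat S^A{}_{jj}=R^A_z-3sP^A$ and $\hat\cA_{3A}=-\frac12\epsilon_{AB}R^B_z$. By Eq.~(\ref{F2}), the Lagrangian is that of the standard background plus
\be
a^2s\left[(\alpha_2-\alpha_3-3\alpha_4)\,P_z\times P-\beta_1\,R\times R_z\right]~.
\ee
The last term does not affect $\mathcal K$. Since $P_z\times P=k|P|^2$, Eq.~(\ref{Kin}) holds with $\sigma=0$ and
\be\label{miso}
m=\frac{(a^2f_1)'}{2a^2}+sX(2c_2+c_3+2c_4+c_5)~.
\ee
Together with Eq.~(\ref{c245}), the absence of a ghost gives $c_3=0$.

Only $M_6$ is left. It does not contribute to the quadratic action on any homogeneous and isotropic background. Indeed, $\omega_i$ vanishes at first order for scalar and tensor perturbations. The other factor, $S^\lambda{}_{\lambda i}$, is the gradient of the scalar $\ln(\det\partial y/\sqrt{-g})$ and vanishes for vector perturbations. We arrive at our second result.

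\medskip
\emph{A model with the seven couplings of Ref.~\cite{LTZ} which has no ghost on the above solutions must reduce to $F=c_6M_6$ along them. Its linear perturbations are then those of GR for all three families of isotropic connections.}
\medskip

An example shows how the earlier tests miss the problem. The model $F=c_5(M_3-M_4+M_5)$ is birefringent and has $f_1=f_2=0$. The expression (\ref{miso}) also vanishes for it. On the backgrounds (\ref{ybg}), Eq.~(\ref{Lred}) becomes
\be
L=-\frac{a^2\beta^2}{4}\,\frac{|\sigma R'+k^2R|^2}{k^2-2k\beta\sigma}~.
\ee
At $\sigma=0$ this is a constraint which sets $R=0$. For $\sigma\neq0$ the kinetic term is negative at large $|k|$, and the solutions behave as $\exp(\pm\int k^2d\eta/\sigma)$. The growth rate is independent of the coupling strength and increases as the anisotropy is reduced.

\section{A Ghost-Free Model}\label{newmodel}

The obstruction comes from the term $-\sigma P$ in $Z$. On the backgrounds (\ref{ybg}) we have $\nabla_3\nabla_3\phi=-\sigma\phi'$, so $\sigma$ measures the bending of the surfaces of constant $\phi$ in the affine coordinates. When they are bent, the spatial part of the distortion depends on the time derivatives of $y^\alpha$. This suggests that we forbid the bending.

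\subsection{The Action}

We supplement the conditions of zero curvature and zero torsion by $\nabla_\mu\nabla_\nu\phi=0$. Like those conditions, it is solved before the action is varied. It says that $\phi$ is an affine coordinate, so we set
\be
y^0=\phi
\ee
and keep $g_{\mu\nu}$, $\phi$ and three functions $y^I$, $I=1,2,3$, as the variables. The model is
\be\label{newaction}
\cS=\int d^4x\sqrt{-g}\left[\frac{\mathbb Q}{2}+\frac X2-V(\phi)+\beta(\phi)\,\cA_{ij}S^0{}_{ij}+\Lambda_iS^i{}_{jj}\right]~,
\ee
where $\beta(\phi)$ is arbitrary and the spatial vector $\Lambda_i$ is a Lagrange multiplier. The action is local and generally covariant. The parity violating term is quadratic in the non-metricity, since $S^0{}_{ij}=\frac12(Q_{0ij}-Q_{i0j}-Q_{j0i})$. The multiplier is included because the longitudinal part of $y^I$ would otherwise be absent from the quadratic action around the FRW universe.

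Let $\gamma_{ij}$ be the positive definite metric on the surfaces of constant $\phi$, with covariant derivative $D_i$ and Laplacian $D^2$. For any function, $\mathring\nabla_i\mathring\nabla_jf=D_iD_jf-K_{ij}\,e_0(f)$. Applying Eq.~(\ref{Sdef}) first to $y^0=\phi$ and then to $y^I$, we obtain
\be\label{Sspatial}
S^0{}_{ij}=-K_{ij}~,\qquad S^k{}_{ij}=\frac{\partial x^k}{\partial y^I}D_iD_jy^I~,
\ee
where the second relation contains the inverse of the $3\times3$ matrix $\partial_ky^I$. The time derivatives of $y^I$ have cancelled.

We now use $t=\phi$ as the time coordinate, as in the spatially covariant gravity \cite{Gao} and its extension with non-metricity \cite{Yu}. From here on $i,j,\dots$ are coordinate indices raised with $\gamma^{ij}$, and a dot denotes $\partial_t$. With the lapse $N=X^{-1/2}$, the shift $N^i$ and $K_{ij}=(\dot\gamma_{ij}-2D_{(i}N_{j)})/2N$, the action is
\be\label{ADM}
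\cS=\int dt\,d^3x\sqrt\gamma\left[\frac N2\left(K_{ij}K^{ij}-K^2+{}^{(3)}\!R\right)+\frac1{2N}-NV-\frac\beta2\cA^{ij}\left(\dot\gamma_{ij}-2D_iN_j\right)+\Lambda_ID^2y^I\right]~,
\ee
where $\Lambda_I=N\Lambda_k\,\partial x^k/\partial y^I$.

To be definite we use periodic boundary conditions, with $y^I-x^I$ periodic. The equation of $\Lambda_I$ is
\be\label{harm}
D^2y^I=0~.
\ee
On a compact slice, $D^2u=f$ is solvable exactly when $\int\sqrt\gamma f=0$, and the solution is unique up to a constant. Writing $y^I=x^I+u^I$, the source $-D^2x^I$ is the divergence of a periodic vector field. Thus Eq.~(\ref{harm}) determines $y^I$ from $\gamma_{ij}$ at the same instant, up to constants which drop out of the action. These are the spatial harmonic coordinates, familiar as a gauge choice in GR \cite{Andersson}. As in any STG model, we require a nonzero Jacobian. This holds for all homogeneous metrics, where $y^I=x^I$, and by elliptic regularity in an open neighborhood of them.

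The equation of $y^I$ has the form $D^2\Lambda_I=f_I$. The source integrates to zero, because $\cA_{ij}$ contains only spatial derivatives of $y^I$. So this equation determines $\Lambda_I$ and places no condition on the other fields. The pair $(y^I,\Lambda_I)$ is therefore auxiliary and may be eliminated from the action. The result is Eq.~(\ref{ADM}) without its last term, and with $\cA_{ij}=\cA_{ij}[\gamma]$ a functional of the spatial metric alone. This functional is covariant under spatial diffeomorphisms, because Eq.~(\ref{harm}) is.

\subsection{Hamiltonian Analysis}

The momenta $p_N$ and $p_i$ of the lapse and the shift vanish. The momentum of $\gamma_{ij}$ is
\be
\pi^{ij}=\Pi^{ij}-\frac\beta2\sqrt\gamma\,\cA^{ij}[\gamma]~,\qquad\Pi^{ij}\equiv\frac{\sqrt\gamma}{2}\left(K^{ij}-\gamma^{ij}K\right)~.
\ee
This relation can always be solved for $K_{ij}$. The Hamiltonian is
\be
H=\int d^3x\left[N\cC-\frac{\sqrt\gamma}{2N}+N^i\cC_i\right]~,
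\ee
with
\be
\cC=\frac2{\sqrt\gamma}\left(\Pi^{ij}\Pi_{ij}-\frac12\Pi^2\right)+\sqrt\gamma\left(V-\frac12{}^{(3)}\!R\right)~,\qquad\cC_i=-2D_j\pi^j{}_i~.
\ee
Here $\Pi^{ij}$ is regarded as a function of $\pi^{ij}$ and $\gamma_{ij}$. It does not contain $N$ or $N^i$.

Preservation of $p_i\approx0$ and $p_N\approx0$ gives
\be
\cC_i\approx0~,\qquad\chi\equiv\cC+\frac{\sqrt\gamma}{2N^2}\approx0~.
\ee
The bracket
\be
\{p_N(x),\chi(x')\}=\frac{\sqrt\gamma}{N^3}\,\delta^3(x-x')
\ee
is algebraic and never vanishes. Hence $p_N$ and $\chi$ form a second class pair, which just eliminates the lapse. This leaves
\be\label{Hred}
H=\int d^3x\left[-\sqrt{-2\sqrt\gamma\,\cC}+N^i\cC_i\right]~.
\ee
For $\beta=0$ this is the known Hamiltonian of GR with the scalar field as a clock \cite{Rovelli}. The parity violation only shifts the momentum in $\cC$.

The constraints $\cC_i$ generate spatial diffeomorphisms of $(\gamma_{ij},\pi^{ij})$. They close among themselves, and the first term of Eq.~(\ref{Hred}) is invariant because $\cA_{ij}[\gamma]$ is covariant. So $\cC_i$ and $p_i$ are first class, and no further constraint arises. The number of degrees of freedom is
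\be
\tfrac12\left(20-2\times6-2\right)=3~.
\ee
Besides the kinetic matrix of GR, the only operators we inverted were the Laplacian and multiplication by $\sqrt\gamma/N^3$. Their ranks do not depend on the configuration, so the count is the same wherever the model is defined.

\subsection{Quadratic Actions for the Perturbations}

It remains to show that the three modes are not ghosts. Expand the action around any solution, homogeneous or not. The parity violating term in Eq.~(\ref{ADM}) is independent of $N$ and linear in $\dot\gamma_{ij}$ and $N^i$. It therefore does not contribute to the second variation with respect to $(\dot\gamma_{ij},N,N^i)$, which is
\be\label{Hess}
\frac{N\sqrt\gamma}{2}\left[\Theta_{ij}\Theta^{ij}-\Theta^2+\frac{\nu^2}{N^2}\right]~,\qquad\nu=\frac{\delta N}{N}~,\qquad\Theta_{ij}=\frac{\delta\dot\gamma_{ij}-2D_{(i}\delta N_{j)}}{2N}-\nu K_{ij}~.
\ee
Every other term of the quadratic action has a factor $\delta\gamma_{ij}$ without time derivative. After $\delta N$ and $\delta N^i$ are eliminated, the term quadratic in $\delta\dot\gamma_{ij}$ is thus fixed by Eq.~(\ref{Hess}) alone. It is exactly that of GR with a canonical scalar field, for the same $\gamma_{ij}$, $K_{ij}$ and $N$.

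Its sign is easily displayed. Take an orthonormal frame with the third axis along the wave vector, and let $\Theta^T_{AB}$ be the traceless part of $\Theta_{AB}$. Then
\be
\Theta_{ij}\Theta^{ij}-\Theta^2=\Theta^T_{AB}\Theta^T_{AB}+2\Theta_{3A}\Theta_{3A}-\tfrac12\Theta_{AA}\Theta_{BB}-2\Theta_{33}\Theta_{AA}~.
\ee
The shift changes $\Theta_{3A}$ and $\Theta_{33}$ freely, and its equations give $\Theta_{3A}=0$ and $\Theta_{AA}=0$. The latter fixes $\nu=\delta\dot\gamma_{AA}/(2NK_{BB})$, provided $K_{BB}\neq0$. This proviso is the same as in GR and holds near an expanding FRW universe. What remains is
\be\label{pos}
\frac{N\sqrt\gamma}{2}\left[\Theta^T_{AB}\Theta^T_{AB}+\frac{\nu^2}{N^2}\right]~,
\ee
a positive definite form in the three velocities $\delta\dot\gamma_{AB}$. Eq.~(\ref{pos}) is exact for every nonzero wave vector on a homogeneous background. On an inhomogeneous one it is the leading term at short wavelengths.

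For homogeneous backgrounds we can also control the gradient terms. Every Bianchi I solution of GR solves the model, since there $\cA_{ij}=0$ and $\delta\cA_{ij}$ is a total spatial derivative. For the perturbations we choose $x^I=y^I$. Eq.~(\ref{harm}) then gives $\delta\gamma_{3A}=0$ and $\delta\gamma_{33}=\delta\gamma_{AA}$, and Eq.~(\ref{omegaA}) gives
\be\label{dA}
\delta\cA_{ij}=-(\curl\delta\gamma^{TT})_{ij}~,
\ee
where $\delta\gamma^{TT}$ is the transverse and traceless part. The shift drops out of the parity violating term at second order, because $\delta\cA_{ij}$ is transverse. The constraints are therefore those of GR. Since the curl is a symmetric operator, the product $\delta\dot\gamma\cdot\curl\delta\gamma$ can be integrated by parts in time. The whole modification is then a potential term for $\delta\gamma_{AB}$ which is linear in the wave number. For all directions of propagation, the kinetic terms and the gradient terms of order $k^2$ are the healthy ones of GR \cite{Pereira}.

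On the FRW background $K_{ij}\propto\gamma_{ij}$, while $\cA_{ij}$ is exactly traceless. The modification reduces to $-\beta\,\delta\cA^{ij}\delta K_{ij}$, and by Eq.~(\ref{dA}) it affects only the tensor perturbations. The vector perturbations are constrained as in GR. The curvature perturbation $\zeta$ has its usual action,
\be
\cS_S^{(2)}=\int d^4x\,\frac{a^2\phi'^2}{2\cH^2}\left(\zeta'^2-\partial_i\zeta\partial_i\zeta\right)~,
\ee
and the tensor perturbations have the action (\ref{ST}). The choice $\beta=-4c\phi$ reproduces the tensor sector of Ref.~\cite{LiZhao}. Since $\phi$ is monotonic, any other history $\cM(\eta)$ is obtained from $a^2\beta=-2\int a^2\cM\,d\eta$. This completes our third result.

\medskip
\emph{The model (\ref{newaction}) has three degrees of freedom at the nonlinear level, and on every background their kinetic terms are those of GR with a canonical scalar field. All three propagate on the flat FRW background with positive kinetic terms. The only change there is the dispersion relation (\ref{disp}) of GWs.}

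\section{Summary}\label{summary}

We studied whether velocity birefringence of GWs can be obtained consistently in the STG framework. With an unrestricted connection, it cannot be obtained from any parity-odd addition $F(\phi,\nabla\phi,\nabla\nabla\phi,Q)$ to GR without a ghost. The coefficient which produces birefringence on the standard background also gives a negative kinetic term to the vector perturbations, as soon as the connection is slightly anisotropic. This extends the ghost of Ref.~\cite{LiZhao} from one coupling to the whole class, and it includes the birefringent models tuned in Refs.~\cite{LTZ,Tong}. We then restricted the connection so that $\phi$ is an affine coordinate and the other three are spatially harmonic. The connection then carries no degree of freedom, and the birefringence survives.

These results have limits. The no-go result does not cover Lagrangians with derivatives of the non-metricity or with parity-even modifications; ghost-free examples of the latter are given in Ref.~\cite{Bello}. It does not decide the fate of couplings such as $M_6$, which leave no trace in the linear cosmological perturbations. It concerns the classical field equations as they stand, and for very small anisotropy the frequency of the ghost may exceed the cutoff of an effective theory. The new model needs a timelike gradient of $\phi$ and nondegenerate harmonic coordinates. It contains an elliptic equation on the surfaces of constant $\phi$, as do other theories with a preferred foliation \cite{Shadowy}. We have not analyzed its gradient terms on inhomogeneous backgrounds or the well-posedness of its initial value problem.

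Finally we compare the models. The Chern-Simons gravity has a tensor ghost at high frequencies. The Nieh-Yan model gives Eq.~(\ref{disp}) without a linear ghost, but hides a scalar mode in the flat universe. The birefringent STG models of the class (\ref{action}) have a vector ghost, either on the standard background or arbitrarily close to it. The model (\ref{newaction}) gives Eq.~(\ref{disp}) with neither a ghost nor a hidden mode. Results that rest only on the linear tensor equation, such as propagation bounds and chiral primordial spectra, carry over to it unchanged.

\end{document}
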